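\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\title[The Serre problem for domains with compact symmetry]{The Serre problem for bounded domains with a large compact group of symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{crl}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\X{\mathcal X}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\inv{^{-1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\section{Introduction and notations}

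\noindent
Serre asked in \cite{Ser} whether a holomorphic fiber bundle with Stein base and Stein fiber has a Stein total space. As in \cite{PZ}, we write $F\in\cS$ if the answer is positive for all bundles with fiber $F$. Open Riemann surfaces are in $\cS$ (Mok \cite{Mok}), and so are bounded Stein domains with vanishing first Betti number (Siu \cite{Siu}). The space $\C^2$ is not (Skoda \cite{Sko}), and neither is a certain bounded Reinhardt domain $D_{CL}\subset(\C^*)^2$ (C\oe ur\'e and L\oe b \cite{CL}).

The bounded Stein Reinhardt domains belonging to $\cS$ were determined by Pflug and Zwonek \cite{PZ} in $\C^2$, and by Oeljeklaus and Zaffran \cite{OZ} in $\C^2$ and $\C^3$. The condition is that the exponent matrix of every monomial automorphism have its spectrum in the unit circle $S^1$. It is asked in \cite{OZ} whether this holds in all dimensions. Zaffran \cite{Zaf} proved it for domains contained in $(\C^*)^n$, by finding the exact modulus beyond which a monomial bundle over an annulus ceases to be Stein. Kosi\'nski \cite{Kos} treated unbounded Reinhardt domains in $\C^2$.

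\smallskip
In this paper we drop the Reinhardt hypothesis. We decide membership in $\cS$ for every bounded Stein domain $D\subset\C^n$ on which some compact connected group acts {\em without two functionally independent invariant holomorphic functions}. This class contains all Reinhardt domains, all circular domains containing the origin, all $SO(n)$-invariant domains, and all domains with an effective action of a torus of dimension $n-1$, such as Hartogs domains over an arbitrary plane domain.

When the invariant functions are constant, the spectral condition of \cite{OZ} is still the answer. With one invariant function it is no longer necessary: the spectral radii must be weighed against displacements in the hyperbolic plane, by means of a Poincar\'e series. With two invariant functions it is no longer sufficient.

\medskip
{\em Bundles are holomorphic and locally trivial, manifolds are connected, and ``psh'' means plurisubharmonic. The unit disk $\Delta$ and the upper half-plane $\HH$ carry the distance $d$ of curvature $-1$. The spectral radius of a matrix $A$ is $\rho(A)$. The corollaries and lemmas of this section are proved in section \ref{postponed}.}

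\medskip
The following known results will be used. Here $D\subset\C^n$ is a bounded Stein domain.
\begin{itemize}
\item $\Aut(D)$ is a Lie group, and every bundle with fiber $D$ is flat \cite{Kaup,Siu}. That is, it has the form $(\tilde B\times D)/\pi_1(B)$ for a morphism $\pi_1(B)\to\Aut(D)$, the {\em monodromy}.
\item If a compact group $K$ acts on $D$, the quotient $p:D\to D/\!/K$ defined by the invariant holomorphic functions is a normal Stein space with structure sheaf $(p_*\cO)^K$ \cite{Heinz}.
\item There is a smooth strictly psh exhaustion $\kappa$ of $D$ such that
\begin{equation}\label{kappa}
\kappa\circ g=\kappa-\log|J_g|\qquad(g\in\Aut(D)),
\end{equation}
where $J_g$ is the Jacobian determinant. Namely, $e^{2\kappa}$ is the volume density of the complete K\"ahler--Einstein metric. By Mok and Yau \cite{MY}, near $\partial D$ it is at least a positive multiple of $(\delta\log\delta)^{-2}$, where $\delta$ is the distance to the boundary.
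\item Holomorphic Banach vector bundles over Stein manifolds have vanishing $H^1$ \cite{Lei}.
\item A manifold with a continuous strictly psh exhaustion is Stein. So is a manifold with a continuous psh function whose sublevel sets $\{\Psi<t\}$ are all Stein \cite{Nara,Stein}.
\end{itemize}

Let $G$ be the identity component of $\Aut(D)$, let $K$ be a maximal compact subgroup of $G$, and let $N$ be the normalizer of $K$ in $\Aut(D)$. The group $K$ is connected, and $\Aut(D)=GN$ because maximal compact subgroups are conjugate. Put
$$p:D\to\Sigma=D/\!/K.$$
Our symmetry hypothesis amounts to $\dim\Sigma\le1$. Then $\Sigma$ is a point or an open Riemann surface, and its universal cover $\tilde\Sigma$ is a point, $\C$ or $\Delta$.

A function $f$ has {\em weight} $\chi$, a character of $K$, if $f(kz)=\chi(k)f(z)$. The characters $\chi$ such that both $\chi$ and $\chi\inv$ are weights of nonzero elements of $\cO(D)$ form a lattice $\X\cong\Z^r$, which we view as a lattice of row vectors. Each $g\in N$ acts on $\X$ by a matrix $A_g\in GL_r(\Z)$, defined by $(\chi A_g)(k)=\chi(gkg\inv)$. Put
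$$\A(D)=\{A_g:g\in N\},\qquad \Spec\A(D)=\bigcup_{g\in N}\Spec_\C A_g .$$
If $r=0$, the spectrum is empty and we set $\rho(A_g)=1$. The character group of $K$ is $H^1(K,\Z)=H^1(G,\Z)$, so $N\cap G$ acts trivially on it. Hence $g\mapsto A_g$ extends to a morphism on $\Aut(D)$ which is trivial on $G$.

The group $N$ also acts on $\Sigma$. Let $\tilde N$ be the group of pairs formed by an element of $N$ and a lift to $\tilde\Sigma$ of the automorphism it induces on $\Sigma$. For $g\in\tilde N$ we denote that lift by $\lambda_g$, and we put $\Lambda=\{\lambda_g:g\in\tilde N\}$. When $\tilde\Sigma=\Delta$, define
$$\rho(\lambda)=\sup\{\rho(A_g):\lambda_g=\lambda\}\in[1,\infty],\qquad
\cP(s)=\sum_{\lambda\in\Lambda}\rho(\lambda)\,\big(1-|\lambda(0)|\big)^s .$$
Note that $1-|\lambda(0)|$ is comparable to $e^{-d(0,\lambda(0))}$, and that $\cP(s)$ can be finite only if $\Lambda$ is discrete.

\begin{thm}\label{main}
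Let $D\subset\C^n$ be a bounded Stein domain with $\dim\Sigma\le1$. Then $D\in\cS$ if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $\Spec\A(D)\subset S^1$;
\item[(b)] $\tilde\Sigma=\Delta$, and $\cP(s)<\infty$ for every $s>1$.
\end{itemize}
\end{thm}

We prove it in the following more precise form.

\begin{thm}\label{groups}
Let $D$ be as in Theorem \ref{main}, and let $\Gamma$ be a group with $G\subset\Gamma\subset\Aut(D)$. All bundles with fiber $D$, Stein base and monodromy in $\Gamma$ are Stein if and only if {\rm(a)} or {\rm(b)} holds with $N$ replaced by $N\cap\Gamma$.
\end{thm}

\begin{crl}\label{point}
Suppose that a compact connected group acts on the bounded Stein domain $D\subset\C^n$ with only constant invariant holomorphic functions. Then $D\in\cS$ if and only if all eigenvalues of $\Aut(D)$ on $H^1(D,\Z)$ lie in $S^1$. In particular, the criterion of \cite[Theorem 1]{OZ} holds for bounded Stein Reinhardt domains in $\C^n$, for every $n$.
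\end{crl}

\begin{crl}\label{circle}
A bounded Stein domain in $\C^2$ with a nontrivial circle action belongs to $\cS$, unless it is biholomorphic to one of the Reinhardt counterexamples classified in \cite{PZ,OZ}.
\end{crl}

The next result shows that (b) cannot be omitted, that it cannot be tested on one automorphism at a time, and that the bound on $\dim\Sigma$ is optimal.

\begin{thm}\label{examples}
\begin{itemize}
\item[(i)] There are bounded Stein Hartogs domains $D_\mu\subset\C^3$, $\mu>1$, such that $\A(D_\mu)$ is generated by $\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$ for every $\mu$, and $D_\mu\in\cS$ if and only if $\mu\ge(3+\sqrt5)/2$.
\item[(ii)] There is a bounded Stein Hartogs domain $D\subset\C^4$ which is not in $\cS$, although every bundle with fiber $D$ over a Stein base with cyclic fundamental group is Stein.
\item[(iii)] There is a bounded Stein domain $D\subset\C^2$ with $\dim\Sigma=2$ and $\Spec\A(D)\subset S^1$ which is not in $\cS$.
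\end{itemize}
\end{thm}

\noindent
We need three auxiliary results. In them, and until the end of section \ref{if}, we assume $\dim\Sigma\le1$, fix $\Gamma$, and write $N$ for $N\cap\Gamma$.

Let $Y=D\times_\Sigma\tilde\Sigma$, with its projection $q:Y\to\tilde\Sigma$. The groups $K$ and $\tilde N$ act on $Y$, and $\cO(Y)^K=q^*\cO(\tilde\Sigma)$. In particular $Y$ is a connected covering of $D$, and it is Stein by \cite{Stein}. Since $\pi_1(K)=\pi_1(G)$, the action of $G$ lifts to $Y$ as well. The group of all lifts of elements of $\Gamma$ is $\tilde\Gamma=G\tilde N$, and $G$ is normal in it.

\begin{lem}\label{H1}
There are equivariant morphisms $H^1(D,\Z)\to\X$ and $H^1(Y,\Z)\to\X$. The kernel of the first is $p^*H^1(\Sigma,\Z)$, and the second is injective.
\end{lem}

Choose a maximal flag of $N$-invariant primitive sublattices of $\X$. Let $\bar A_g\in GL_r(\Z)$ be the action of $g$ on the direct sum of the successive quotients. The representation $\bar A$ is semisimple, and $\bar A_g$ has the same eigenvalues as $A_g$. Part (i) of the next lemma is Burnside's trace argument, which is also used in \cite{OZ}. Part (ii) is familiar from the theory of matrix products (cf.\ \cite{Feng}).

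\begin{lem}\label{matrices}
There are a finite set $F\subset\tilde N$ and a constant $C$ such that:
\begin{itemize}
\item[(i)] $\|\bar A_g\|\le C\max_{f\in F}\rho(A_{gf})$ for all $g\in\tilde N$;
\item[(ii)] $\|X\|\,\|X'\|\le C\sum_{f\in F}\|X\tau(f)X'\|$ for every irreducible complex constituent $\tau$ of $\bar A$ and all endomorphisms $X,X'$ of its space.
\end{itemize}
\end{lem}

Let $B$ be a Stein manifold with a Hermitian metric, and let $\Omega\Subset B$ be open. Let $V$ be a finite-dimensional real right $\pi_1(B)$-module. A {\em gauge} on $V$ is a function $\phi:\tilde B\times V\to\R$ which is positive for $c\ne0$, positively homogeneous of degree one in $c$, continuous together with its $b$-derivatives of order at most two, and such that
$$\phi(\gamma b,c)=\phi(b,c\gamma)\qquad(\gamma\in\pi_1(B)).$$
We write $\partial\phi$ and $\Lev\phi$ for its differential and Levi form in $b$, evaluated on unit vectors. We call $\phi$ {\em concave} if $\Lev\phi<0$ above $\bar\Omega$ for all $c\neq0$. By compactness we then have $\Lev\phi\le-\varepsilon\phi$ and $|\partial\phi|\le C\phi$ above $\bar\Omega$, for some $\varepsilon,C>0$. A concave gauge restricts to a concave gauge on every submodule.

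\begin{lem}\label{gauge}
\begin{itemize}
\item[(i)] If a submodule $V_1$ and the quotient $V/V_1$ have concave gauges, so does $V$.
\item[(ii)] Suppose there is a constant $C$ such that, for every $\eta>0$, some gauge on $V$ satisfies $|\partial\phi|\le C\phi$ and $\Lev\phi\le\eta\phi$ above $\bar\Omega$. Then $V$ has a concave gauge. This applies in particular if $V$ has an invariant norm.
\end{itemize}
\end{lem}

\section{Proof of the ``only if'' part of Theorem \ref{groups}}\label{onlyif}

\noindent
In this section, all bundles with Stein base and monodromy in $\Gamma$ are assumed to be Stein. As in \cite{Zaf}, we exploit the very fast decay of the Fourier coefficients of a function on the total space. Annuli are not enough here, by Theorem \ref{examples}(ii).

\subsection{A test bundle}
Fix $g_1,\dots,g_m\in\tilde N$ and put $\lambda_j=\lambda_{g_j}$. The base is the Stein domain
$$B=\{t\in(\C^*)^m:\ |t_i-1|\,|t_j-1|<1/4\ \text{ for } i\ne j\}.$$
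It is the union of the sets $B_j=\{t\in B:|t_i-1|<1/2\text{ for all }i\ne j\}$. Any two of them meet in the same polydisk, and $B_j$ retracts by deformation onto its axis $\C^*$. So $\pi=\pi_1(B)$ is freely generated by the loops $e_1,\dots,e_m$ of the axes.

Let $Q\subset\tilde B$ be the lift of $\{t:\max|t_i-1|\le1/20\}$ through the base point. There are a compact set $Q'\subset\tilde B$ containing $Q$ and all $e_jQ$, and a constant $\theta>0$ {\em independent of $m$}, such that
\begin{equation}\label{twoconst}
\sup_Qv\le\theta\sup_{e_jQ}v\quad\text{for all $j$ and all psh $v$ on $\tilde B$ with $v\le0$ on $Q'$.}
\end{equation}
Indeed, freeze the $t_i$, $i\neq j$, with $|t_i-1|\le1/20$. Then $\log t_j$ may range over the rectangle $|\re|\le\log2$, $|\im|\le3\pi$, and we apply the two-constants theorem in this fixed rectangle.

Let $E\to B$ have monodromy $e_j\mapsto g_j$, and let $\chi\in\X$. Take nonzero functions of weights $\chi^{\pm1}$ on the fiber over the base point. As $E$ is Stein, they extend to $\pi$-invariant functions $f^\pm\in\cO(\tilde B\times D)$. Let $f^\pm_\psi$ be the component of $f^\pm$ of weight $\psi$ for the action of $K$ on $D$. Invariance gives
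$$f^\pm_\psi(\gamma b,\gamma z)=f^\pm_{\psi A_\gamma}(b,z)\qquad(\gamma\in\pi).$$
On a given compact set, the one-parameter subgroups of $K$ are defined for small imaginary times. There they multiply a function of weight $\psi$ by the exponential of a real linear form in $\psi$, and all small linear forms occur. Hence $\log|f^\pm_\psi|\le C-\delta|\psi|$ on that compact set, with $C$ and $\delta>0$ independent of $\psi$.

The product $f^+_\chi f^-_{\chi\inv}$ is $K$-invariant. So it defines a holomorphic function $h\not\equiv0$ on $\tilde B\times\Sigma$, which we lift to $\tilde B\times\tilde\Sigma$. Since $p$ is open and onto, every compact subset of $\tilde B\times\tilde\Sigma$ admits constants $C$ and $\delta>0$ such that, on it,
\begin{equation}\label{decay}
u_\gamma(b,\zeta):=\log|h(\gamma b,\lambda_\gamma\zeta)|\le C-\delta\,|\chi A_\gamma|\qquad(\gamma\in\pi).
\end{equation}

Let $\Delta_R\subset\tilde\Sigma$ be the closed ball of radius $R$ about $0$ (Euclidean if $\tilde\Sigma=\C$). Take $R'$ such that $\Delta_{R'}$ contains $\Delta_1$ and all $\lambda_j\Delta_1$. Take $C,\delta$ as in \eqref{decay} for $Q'\times\Delta_{R'}$, and put
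$$U(\gamma)=C-\sup_{Q\times\Delta_1}u_\gamma,\qquad\text{so that}\quad\delta|\chi A_\gamma|\le U(\gamma)<\infty.$$
We have $u_{\gamma e_j}(b,\zeta)=u_\gamma(e_jb,\lambda_j\zeta)$. So by \eqref{twoconst}, for each $b\in Q$,
\begin{equation}\label{step}
u_\gamma(b,\cdot)-C\le0\ \text{ on }\Delta_{R'},\qquad u_\gamma(b,\cdot)-C\le-\theta\,U(\gamma e_j)\ \text{ on }\lambda_j\Delta_1 .
\end{equation}

\subsection{If $\tilde\Sigma\ne\Delta$, then (a) holds}
Take $m=1$. If $\tilde\Sigma=\C$, take $R'$ so large that the harmonic measure of $\lambda_1\Delta_1$ in $\Delta_{R'}$ is at least $1/2$ on $\Delta_1$. Then \eqref{step} gives $U(\gamma)\ge\frac\theta2U(\gamma e_1)$, and this also holds if $\tilde\Sigma$ is a point. So $|\chi A_{g_1}^l|=O((2/\theta)^l)$ for every $\chi$. Thus $\rho(A_g)\le2/\theta$ for all $g\in N$. Applying this to the positive and negative powers of $g$ proves (a).

\subsection{If $\tilde\Sigma=\Delta$, then (a) or (b) holds}

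\begin{lem}\label{count}
There is a constant $C$ with the following property. If $g_1,\dots,g_m\in\tilde N$ are such that the points $\lambda_{g_j}(0)$ lie in $\Delta_R$ and have mutual distances greater than $2$, then
$$\sum_j\|\bar A_{g_j}\|\le Ce^R.$$
\end{lem}

\begin{proof}
First consider any finite family $(g_j)$ with $\lambda_j(0)\in\Delta_R$ such that no point lies in more than $M$ of the disks $\lambda_j\Delta_1$. Take $R'=R+3$. A ball of radius $R+2$ centered in $\Delta_1$ contains all these disks, and its hyperbolic area is at most $e^{R+2}$ times that of $\Delta_1$. The mean value inequality on such balls and \eqref{step} give
$$\sum_jU(\gamma e_j)\le\theta\inv Me^{R+2}\,U(\gamma).$$
Iterating, and letting $\chi$ run through a basis of $\X$, we get
\begin{equation}\label{growth}
\limsup_{l\to\infty}\Big(\sum_{j_1,\dots,j_l}\|A_{g_{j_1}\cdots g_{j_l}}\|\Big)^{1/l}\le\theta\inv Me^{R+2}.
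\end{equation}

Now let $(g_j)$ be as in the statement. Apply \eqref{growth} to the family of all $g_jf$, with $f$ in the set $F$ of Lemma \ref{matrices}. For this family, $M$ and the increase of $R$ are bounded in terms of $F$ alone. For each constituent $\tau$, repeated use of Lemma \ref{matrices}(ii) gives
$$\sum_{j_1,f_1,\dots,j_l,f_l}\|\tau(g_{j_1}f_1\cdots g_{j_l}f_l)\|\ge\Big(C\inv\sum_j\|\tau(g_j)\|\Big)^l .$$
Since $\|\tau(g)\|=O(\|A_g\|)$, it follows that $\sum_j\|\tau(g_j)\|=O(e^R)$. Summing over $\tau$ proves the lemma.
\end{proof}

{\em First case: $\Lambda$ is discrete.} Join two elements of $\Lambda$ when their values at $0$ are at distance at most $2$. This graph has bounded degree, so $\Lambda$ splits into finitely many sets containing no edge. Apply Lemma \ref{count} to each of them, with arbitrary lifts to $\tilde N$. We obtain
$$\sum_{\lambda(0)\in\Delta_R}\rho(\lambda)=O(e^R),$$
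which implies (b).

\smallskip
{\em Second case: $\Lambda$ is not discrete.} We prove (a). Let $H$ be the closure of the group $\{(\lambda_g,\bar A_g)\}$ in $\Aut(\Delta)\times GL_r(\Z)$. By approximation, Lemma \ref{count} holds for elements of $H$. With $m=1$ it reads
$$\|A\|\le Ce^{d(0,\lambda(0))}\qquad\text{for }(\lambda,A)\in H.$$
So $H\to\Aut(\Delta)$ is proper. Its kernel is finite, and its image is the closure $\bar\Lambda$, which has positive dimension. The identity component of $H$ is therefore $\bar\Lambda^0\times\{1\}$.

Suppose that $(\lambda,A)\in H$ and $\rho(A)>1$. Then $d(0,\lambda^j(0))$ grows linearly, so $\lambda$ is hyperbolic. The Lie algebra of $\bar\Lambda^0$ contains one of the three eigenlines of $\mathrm{Ad}\,\lambda$. If it contains the line fixed by $\mathrm{Ad}\,\lambda$, then $\lambda\in\bar\Lambda^0$. Then $(1,A)\in H$, which contradicts the finiteness of the kernel.

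Otherwise we can identify $\Delta$ with $\HH$ so that $\lambda(z)=\mu z$ and $\bar\Lambda^0$ contains the real translations. Since $\det A=\pm1$, we also have $\rho(A\inv)>1$, so we may assume $\mu<1$. For $j\geq 1$, the group $H$ contains the elements
$$\big(z\mapsto\mu^j(z+3l),\ A^j\big),\qquad l\in\Z,\quad 0\le l\le\mu^{-j}.$$
They send $i$ to points at mutual distances greater than $2$, all within $j|\log\mu|+O(1)$ of $i$. Lemma \ref{count}, with $i$ as origin, gives $\mu^{-j}\|A^j\|=O(\mu^{-j})$. This contradicts $\rho(A)>1$. Hence (a) holds.

\section{Proof of the ``if'' part of Theorem \ref{groups}}\label{if}

\noindent
We say that we are in the {\em Fuchsian case} if $\tilde\Sigma=\Delta$ and $\Lambda$ is a discrete group containing a hyperbolic element. The group $G$ need not normalize $K$, so a bundle with fiber $D$ has no obvious map to a bundle with fiber $\Sigma$. We first find a substitute for such a map.

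\subsection{In the Fuchsian case, the orbits of $G$ have bounded image in $\Delta$}
For $g\in G$, define an operator $M_g$ on $\cO(\tilde\Sigma)$ by
$$(M_gf)(q(y))=\int_Kf(q(gky))\,dk .$$

\begin{prop}\label{bounded}
In the Fuchsian case, $M_g$ is the identity for all $g\in G$, and $q(GL)\Subset\Delta$ for every compact set $L\subset Y$.
\end{prop}

\begin{proof}
Identify $\tilde\Sigma$ with $\HH$, with coordinate $z$, so that some $\gamma\in\tilde N$ satisfies $q\circ\gamma=\mu q$ with $\mu>1$. Put $w=\log z$, so that $0<\im w<\pi$. We begin with two remarks.

First, a $K$-fixed element of the Lie algebra $\mathfrak g$ of $G$ generates a one-parameter subgroup of $\tilde N$. It leaves $q$ invariant, because $\Lambda$ is discrete.

Second, call an operator $S$ on $\cO(\HH)$ a {\em mean} if each functional $f\mapsto Sf(z)$ is given by a compactly supported probability measure. Suppose that a mean $S$ commutes with the dilation $z\mapsto\mu z$. Then $Sz$ and $1/S(z\inv)$ are self-maps $\varphi$ of $\HH$ with $\varphi(\mu z)=\mu\varphi(z)$. For any self-map of $\HH$, $\varphi(z)/z$ has a real angular limit at $\infty$. Hence $S(z^{\pm1})\in\R z^{\pm1}$. Now let $\cL=\sigma(z)\partial_z^2+b(z)\partial_z$ be a pointwise limit of real linear combinations of such means. Testing it on $e^{\pm w}$ shows that
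\begin{equation}\label{const}
\cL=\alpha\,\partial_w^2+\beta\,\partial_w\quad\text{with real constants }\alpha,\beta .
\end{equation}

\smallskip
{\em First step: the radical of $G$ leaves $q$ invariant.}
Refine the derived series of the radical $\mathfrak r$ of $\mathfrak g$ to a chain $0=\mathfrak r_0\subset\mathfrak r_1\subset\cdots$ of subalgebras stable under $K$ and $\gamma$, whose successive quotients are abelian and irreducible under the group generated by $K$ and $\gamma$. Suppose that $q$ is invariant under $\mathfrak r_j$, and let $\mathfrak a=\mathfrak r_{j+1}/\mathfrak r_j$. For $\xi\in\mathfrak r_{j+1}$, the function $q_a(y)=q(\exp(\xi)y)$ depends only on the class $a\in\mathfrak a$ of $\xi$, and $q_{a'}(\exp(\xi)y)=q_{a'+a}(y)$. We must show that $q_a=q$. If $K$ acts trivially on $\mathfrak a$, this follows from the first remark. So we may assume that $K$ fixes no nonzero vector of $\mathfrak a$.

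By Brouwer's theorem, $\gamma$ fixes a ray in the cone of $K$-invariant positive semidefinite forms on $\mathfrak a$. By irreducibility this ray consists of definite forms. Thus $\mathfrak a$ is a Euclidean space on which $K$ acts by isometries and $\gamma$ by a similarity, of ratio $\vartheta$ say. For $r>0$, define a mean $S_r$ by letting $(S_rf)(q(y))$ be the average of $f(q_a(y))$ over the sphere $|a|=r$. Then
$$S_rf=f+\frac{r^2}{2\dim\mathfrak a}\,\cL f+o(r^2),\qquad \cL=\sigma\partial_z^2+b\,\partial_z ,$$
where $\sigma,b\in\cO(\HH)$. For fixed $y$, the real analytic function $u(a)=q_a(y)$ satisfies
\begin{equation}\label{eikonal}
\nabla u\cdot\nabla u=\sigma(u),\qquad\nabla^2u=b(u),\qquad\nabla^2f(u)=(\cL f)(u).
\end{equation}
Here the dot product is complex bilinear and $\nabla^2$ is the Laplacian of $\mathfrak a$.

We claim that $\cL f$ is a real constant for $f=w$ or for $f=z$. Granting this, $a\mapsto\im f(q_a(y))$ is a positive harmonic function on $\mathfrak a$, so it is constant. Then $f\circ q_a-f\circ q$ is real and holomorphic on $Y$, so it is a constant $\ell(a)$. The function $\ell$ is continuous, additive and $K$-invariant, hence zero. This gives $q_a=q$.

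If $\vartheta=1$, the $S_r$ commute with the dilation, and the claim follows from \eqref{const}. Let $\vartheta\ne1$. Replacing $(\gamma,q)$ by $(\gamma\inv,-1/q)$ if necessary, we assume $\vartheta>1$. Then, as $l\to+\infty$,
$$q_a(\gamma^ly)=\mu^lq_{\gamma^{-l}a}(y)=\mu^l\big(q(y)+o(1)\big),$$
locally uniformly in $(a,y)$. For $t>0$, the function $h=S_r(e^{itz})$ therefore satisfies $|h|\le1$ and $\log|h(\mu^lz)|\le-t\mu^l(\im z+o(1))$, locally uniformly in $z$. The harmonic measure at $z$ of the half-disk of radius $R$ has density asymptotic to $2\im z\,\sin\varphi/(\pi R)$ at $Re^{i\varphi}$. Letting $R=\mu^l\to\infty$, we get $\log|h(z)|\le-t\im z$. In other words,
\begin{equation}\label{PL}
\big|\,\text{average over $|a|=r$ of }e^{it(u(a)-u(0))}\,\big|\le1\qquad(r,t>0).
\end{equation}

The term in $r^2$ of \eqref{PL} gives $\re(-t^2\sigma+itb)\le0$. Letting $t\to0$, we find $\im b\ge0$. Next put $v=\nabla u(0)$ and $r=s/t$, and let $t\to\infty$ in \eqref{PL}. The average of $e^{is\,a\cdot v}$ over the unit sphere is thus bounded for $s>0$. By orthogonal invariance it equals the average of $e^{isa_1\sqrt{v\cdot v}}$. This is a normalized Bessel function of $s\sqrt{v\cdot v}$, and it is unbounded unless $\sqrt{v\cdot v}$ is real. So $\sigma\ge0$ on $\HH$, and $\sigma$ is a constant.

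Extend $u$ holomorphically near $a=0$, and let $P$ be its Hessian matrix. Differentiating $\nabla u\cdot\nabla u=\sigma$ once shows that $\nabla u=v$ along the line $a=\tau v$. Differentiating twice gives $dP/d\tau=-P^2$ on this line. If $e_i$ are the eigenvalues of $P(0)$, taking traces yields
$$b\big(u(0)+\tau\sigma\big)=\sum_i\frac{e_i}{1+\tau e_i}\qquad\text{for small }\tau\in\C .$$
If $\sigma=0$, the rational function on the right is constant, hence zero. If $\sigma>0$, then $b(z)=\sum_{i=1}^k\sigma/(z-z_i)$ for some $k\geq 0$ and $z_i\in\C$, and $\im b(iy)\ge0$ for large $y$ forces $k=0$. In both cases $\cL z=b=0$, which proves the claim.

\smallskip
{\em Second step: reduction to a symmetric space.}
Let $G_q=\{g\in G:q\circ g=q\}$. This closed subgroup is normalized by $\gamma$. Let $G'$ be the adjoint group of $\mathfrak g/\mathfrak r$. Let $K'\subset G'$ be a maximal compact subgroup containing the image of $K$, and let $K''\subset G$ be its preimage. The group $K''$ is connected, because $G'/K'$ is simply connected. Its Levi subgroups are compact, so one of them lies in $K$. Hence its Lie algebra is spanned by that of $K$, by $\mathfrak r$, and by lifts of the center of the Lie algebra of $K'$. These lifts can be chosen $K$-fixed. Therefore $K''\subset G_q$.

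A closed subgroup of $G'$ containing $K'$ is the product of $K'$ with some simple factors of $G'$. Let $\bar G$ be the quotient of $G'$ by the simple factors lying in the image of $G_q$. Then $\bar G$ is semisimple, with trivial center and no compact factor, and $G_q$ is the preimage of a maximal compact subgroup $\bar K\subset\bar G$. So $q(gy)$ and $M_g$ make sense for $g\in\bar G$. The integral defining $M_gf$ is a $G_q$-invariant function of $y$, so we may replace $K$ by $\bar K$ in it. Thus $M_g$ depends only on $\bar Kg\bar K$, and
\begin{equation}\label{product}
M_hM_g=\int_{\bar K}M_{gkh}\,dk .
\end{equation}
As $(\bar G,\bar K)$ is a Gelfand pair, the $M_g$ commute with each other. A power of $\gamma$ acts on $\bar G$ by an inner automorphism preserving $\bar K$, that is, as conjugation by an element of $\bar K$. Replace $\gamma$ by this power. Then every $M_g$ commutes with the dilation.

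\smallskip
{\em Third step: $M_g$ is the identity.}
Let $(\xi_i)$ be an orthonormal basis of the Cartan complement of the Lie algebra of $\bar K$, and let $\cL=\sum_i\frac{d^2}{dt^2}M_{\exp t\xi_i}|_{t=0}$. Then $(\cL f)(q(gy))$ is the Laplacian of the function $g\mapsto f(q(gy))$ on $\bar K\backslash\bar G$. The operator $\cL$ commutes with all $M_g$, and has the form \eqref{const}.

If $\cL=0$, these functions are harmonic. Bounded harmonic functions on $\bar K\backslash\bar G$ have the mean value property over $\bar K$-orbits, by Furstenberg's theorem \cite{Fur}. So $M_gf=f$ for bounded $f$, and for all $f$ by density.

Suppose that $\cL\ne0$. For real $s$ with $2\alpha s+\beta\ne0$, the solutions of $\cL f=(\alpha s^2+\beta s)f$ with $f(w+\log\mu)=\mu^sf(w)$ are the multiples of $e^{sw}$. Hence
$$M_ge^{sw}=m_g(s)e^{sw}$$
for these $s$, and then for all $s\in\C$, with $m_g$ entire. For $0<s<1$, $e^{sw}$ maps the strip onto a convex sector. Multiplication by $m_g(s)$ must send this sector into itself, so $m_g(s)>0$. It follows that $\overline{m_g(-it)}=m_g(it)$ for $t\in\R$. Thus $M_g$, extended to harmonic functions, multiplies both $e^{itw}$ and $e^{it\bar w}$ by $m_g(it)$.

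If a finite sum $\sum c_te^{itx}$ is nonnegative on $\R$, then the bounded harmonic function
$$\sum c_t\,e^{it\re w}\,\frac{\cosh t(\im w-\pi/2)}{\cosh(t\pi/2)}$$
is nonnegative on the strip. Applying $M_g$ and letting $w\to0$ gives $\sum c_tm_g(it)\ge0$. By Bochner's theorem, and because $m_g$ is entire, $m_g(s)=\int e^{sx}d\nu_g(x)$ for a probability measure $\nu_g$ on $\R$. It depends continuously on $g$.

Fix $y\in Y$. By the Schwarz--Pick lemma, $|\log q(gky)-\log q(gy)|\le C$ for all $g\in G$ and $k\in K$. So for real $s$ we have $m_g(s)\le e^{sx_g+C|s|}$, where $x_g=\log|q(gy)/q(y)|$. Thus $\supp\nu_g$ has diameter at most $2C$. By \eqref{product}, $\nu_g*\nu_h=\int\nu_{gkh}\,dk$, and therefore
$$\supp\nu_{gh}\subset\supp\nu_g+\supp\nu_h .$$
If $g\inv\in\bar Kg\bar K$, it follows that $0\in\supp\nu_g+\supp\nu_g$, so $\supp\nu_g\subset[-2C,2C]$. This applies to the exponentials of the multiples of a simple restricted coroot, which are inverted by a Weyl reflection. By the Cartan decomposition, every element of $\bar G$ is a product of boundedly many such elements and elements of $\bar K$. Hence all $\nu_g$ are carried by one compact interval. By \eqref{product}, so are all their convolution powers. This forces $\nu_g=\delta_0$. As the exponentials span a dense subspace, $M_g$ is the identity.

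\smallskip
{\em Fourth step: $q(GL)$ is relatively compact.}
We return to the disk model, and use amenability as in \cite{Fur}. By the Iwasawa decomposition, $\bar G$ has a closed solvable subgroup $S$ with $S\backslash\bar G$ compact. Let $q_\infty(y)$ be the value of a right invariant mean of $S$ on the function $h\mapsto q(hy)$. By Montel's theorem, $q_\infty$ is a locally uniform limit of convex combinations of the functions $q\circ h$. So it is holomorphic, $|q_\infty|\le1$, and the third step gives
$$\int_Kq_\infty(ky)\,dk=q(y).$$
In particular $q_\infty$ is not constant, so it takes its values in $\Delta$. As $q_\infty(gy)$ depends only on the class of $g$ in $S\backslash\bar G$, the set $q_\infty(GL)$ is compact in $\Delta$. Its convex hull contains $q(GL)$.
\end{proof}

\subsection{A concave gauge compensates for the Jacobian}
In this subsection $Y$ may be any connected covering of $D$. For $g\in\Aut(Y)$, let $J_g$ be the Jacobian in the coordinates of $\C^n$, and put $j_g=\log|J_g|$. The treatment of Jacobians by Harnack's inequality and invariant Banach spaces follows the method of Siu \cite{Siu}. The patching in the last step is that of Stehl\'e \cite{Steh}.

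\begin{prop}\label{weight}
Let $B'$ be a Stein manifold whose fundamental group $\pi'$ acts on $Y$ by automorphisms. Let $\Omega\Subset B'$ be open, with preimage $\tilde\Omega\subset\tilde B'$. Assume that $H^1(Y,\Z)$ is finitely generated and that $H^1(Y,\Z)\otimes\R$ has a concave gauge. Then there is a continuous psh function $W$ on $\tilde\Omega\times Y$ such that
\begin{equation}\label{W}
W(\gamma x,\gamma y)=W(x,y)+j_\gamma(y)\qquad(\gamma\in\pi'),
\end{equation}
and $W$ is bounded below on $(Q\cap\tilde\Omega)\times Y$ for each compact set $Q\subset\tilde B'$.
\end{prop}

\begin{proof}
{\em First step: a Banach space.}
Fix $y_0\in Y$ and an exhaustion of $Y$ by compact sets $L_i$. Put $n(g)=1+|j_g(y_0)|$. By Cauchy's estimates, the pluriharmonic functions $j_g$ are locally bounded above, uniformly in $g$. Harnack's inequality then gives constants $C_i$ with
$$\sup_{L_i}\big(|j_g|+|d\log J_g|\big)\le C_i\,n(g)\qquad(g\in\Aut(Y)).$$
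By the chain rule, $m(h)=\sup_gn(gh)/n(g)$ is finite. The function $m$ is submultiplicative, and $m\ge n$. Let $\B$ be the Banach space of closed holomorphic $1$-forms $\omega$ on $Y$ with
$$\|\omega\|=\sup_{g,i}\frac{\sup_{L_i}|g^*\omega|}{C_i\,m(g)}<\infty .$$
We have $\|h^*\omega\|\le m(h)\|\omega\|$. Moreover $d\log J_h\in\B$, because $g^*d\log J_h=d\log J_{hg}-d\log J_g$. So $\pi'$ acts on the right on $\B\oplus\C$ by
$$(\omega,t)\gamma=(\gamma^*\omega-t\,d\log J_\gamma,\ t).$$

The exact forms make up a closed invariant subspace $\B_0\subset\B$. Let $c_0$ be the class of $(0,1)$ in $(\B\oplus\C)/\B_0$, and let $V$ be the real span of its orbit. The second coordinate is an invariant linear form $t:V\to\R$. Its kernel is a submodule of $2\pi i\,H^1(Y,\Z)\otimes\R$. By Lemma \ref{gauge}(i), $V$ has a concave gauge $\phi$.

\smallskip
{\em Second step: primitives.}
The $\R$-linear lifts $V\to\B\oplus\C$ form an affine space over the complex Banach space $\mathrm{Hom}_\R(V,\B_0)$. The associated flat affine bundle over $B'$ has a holomorphic section, by \cite{Lei}. So there are lifts $c\mapsto(\omega_x(c),t(c))$, holomorphic in $x\in\tilde B'$, such that
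$$\omega_x(c\gamma)=\gamma^*\omega_{\gamma x}(c)-t(c)\,d\log J_\gamma .$$
The periods of $\omega_x(c)$ are imaginary, so $h^0_c(x,y)=\re\int_{y_0}^y\omega_x(c)$ is a well-defined pluriharmonic function on $\tilde B'\times Y$.

Choose a smooth function $\chi\ge0$ on $\tilde B'$ such that $\sum_\gamma\chi(\gamma x)=1$, the sum being locally finite. Put
$$h_c(x,y)=\sum_{\gamma\in\pi'}\chi(\gamma x)\Big[h^0_{c\gamma\inv}(\gamma x,\gamma y)-t(c)j_\gamma(y)\Big].$$
Each bracket has the same $y$-differential as $h_c^0$. Hence $h_c=h_c^0+\beta_c(x)$, where $\beta_c$ is smooth in $x$ and linear in $c$. Reindexing the sum gives
\begin{equation}\label{h}
h_c(\gamma x,\gamma y)=h_{c\gamma}(x,y)+t(c)j_\gamma(y).
\end{equation}
The Levi form of $h_c$ is that of $\beta_c$, and it is equivariant by \eqref{h}. By compactness, on $\tilde\Omega\times V$ we have
$$|\Lev\beta_c|\le C\phi(x,c),\qquad|t(c)|\le C\phi(x,c).$$

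For small $\varepsilon>0$ there is $\varepsilon'>0$ such that, on $\tilde\Omega$ and for $c\neq0$,
$$\Lev\phi^{1+\varepsilon}=(1+\varepsilon)\phi^\varepsilon\big(\Lev\phi+\varepsilon|\partial\phi|^2/\phi\big)\le-\varepsilon'\phi^{1+\varepsilon}.$$
When $t(c)=1$, we have $\phi\geq 1/C$. So for large $M$, all the functions $h_c-M\phi(\cdot,c)^{1+\varepsilon}$ with $t(c)=1$ are psh on $\tilde\Omega\times Y$. Put
$$W_0(x,y)=\sup_{t(c)=1}\big[h_c(x,y)-M\phi(x,c)^{1+\varepsilon}\big].$$
As $h_c$ is linear in $c$, the supremum is locally attained on a fixed compact subset of $V$. So $W_0$ is continuous and psh. It satisfies \eqref{W} by \eqref{h}.

\smallskip
{\em Third step: the lower bound.}
The function
$$u(y)=\log^+\sup\{|f(y)-f(y_0)|:\ df\in\B_0,\ \|df\|\le1\}$$
is continuous and psh. For each $g\in\Aut(Y)$ the difference $u\circ g-u$ is bounded, because $g^{\pm1}$ act boundedly on $\B_0$. The forms $\omega_x(c_0)$ are exact, and bounded in $\B$ for $x\in Q$. Taking $c=c_0$ therefore gives $W_0\ge-C_Qe^{u(y)}$ for $x\in Q\cap\tilde\Omega$.

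Cover $\bar\Omega$ by finitely many coordinate balls $O_i'\Subset O_i\Subset B'$, and choose relatively compact lifts of the $O_i$. Through these lifts, $u$ defines functions $u_i$ on the parts of $(\tilde B'\times Y)/\pi'$ above the $O_i$. Their differences are bounded. Let $\chi_i$ be a smooth cutoff function with compact support in $O_i$, equal to $1$ on $O_i'$. Let $\psi_0\ge0$ be smooth and strictly psh on $B'$. For large $M_1$, and then large $M_2$, the function
$$U=\max_{i\,:\,x\in O_i}(u_i+M_1\chi_i)+M_2\psi_0$$
is continuous and psh above $\Omega$. Its lift to $\tilde\Omega\times Y$ is invariant, and it is at least $u(y)-C_Q'$ for $x\in Q$. So $W=W_0+e^{2U}$ has the required properties.
\end{proof}

\subsection{Conclusion}
Assume (a) or (b). Let $E\to B$ be a bundle with Stein base and monodromy in $\Gamma$.

\smallskip
{\em First case: the Fuchsian case.}
Here (b) holds in any event. Indeed, under (a) we have $\rho(\lambda)=1$ for all $\lambda$, and a discrete group has $O(e^R)$ elements with $d(0,\lambda(0))\le R$.

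If $g\in G\cap\tilde N$, then $M_gf=f\circ\lambda_g$, so $\lambda_g=1$ by Proposition \ref{bounded}. Hence $g\mapsto\lambda_g$ extends to a morphism $\tilde\Gamma\to\Lambda$ which is trivial on $G$, and
\begin{equation}\label{orbits}
q(G\gamma y)=\lambda_\gamma\big(q(Gy)\big)\qquad(\gamma\in\tilde\Gamma,\ y\in Y).
\end{equation}
Let $\pi'=\pi_1(B)\times_\Gamma\tilde\Gamma$. Then $E=(\tilde B\times Y)/\pi'$. The manifold
$$B'=(\tilde B\times\Delta)/\pi'$$
is a bundle over $B$ with fiber $\Sigma$, so it is Stein by Mok's theorem \cite{Mok}. Its fundamental group is $\pi'$. Let $\psi$ be a smooth psh exhaustion of $B'$. Fix $t\in\R$ and put $\Omega=\{\psi<t\}$.

Let $H$ be the group of all pairs $(\lambda_g,\bar A_g)$, $g\in\tilde N$. By (b) and Lemma \ref{matrices}(i), the kernel of $H\to\Lambda$ consists of bounded integral matrices, so it is finite. For the same reasons, $\sum_H\|A\|e^{-sd(0,\lambda(0))}<\infty$ for $s>1$. This sum is unchanged if $A$ is replaced by $A\inv$. Hence for $1<s\le2$ the series
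$$\phi_s(\zeta,c)=\sum_{(\lambda,A)\in H}|cA\inv|\,\big(1-|\lambda(\zeta)|^2\big)^s\qquad(\zeta\in\Delta,\ c\in\R^r)$$
converges locally uniformly, together with its $\zeta$-derivatives. Viewed as a function on $(\tilde B\times\Delta)\times\R^r$, it is a gauge on the module $\bar A$. With respect to the invariant metric $|d\zeta|^2/(1-|\zeta|^2)^2$, each term satisfies
$$|\partial\phi|\le s\,\phi,\qquad\Lev\phi\le s(s-1)\,\phi,$$
and so does the sum. Letting $s\to1$, Lemma \ref{gauge}(ii) provides a concave gauge on $\bar A$. By Lemma \ref{gauge}(i) there is one on $\X\otimes\R$, and by Lemma \ref{H1} there is one on $H^1(Y,\Z)\otimes\R$. Let $W(b,\zeta,y)$ be the function given by Proposition \ref{weight}.

By Proposition \ref{bounded}, the maps $q\circ g$, $g\in G$, are equicontinuous and locally take their values in a compact subset of $\Delta$. So
$$\Psi(b,y)=\sup_{g\in G}\psi\big(b,q(gy)\big)$$
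is finite, continuous and psh. It descends to $E$ by \eqref{orbits}. Let $\psi_0\ge0$ be smooth and strictly psh on $B$. On $E_t=\{\Psi<t\}$, put
$$\Phi(b,y)=\kappa(y)+\sup_{g\in G}W\big(b,q(gy),y\big)+\psi_0(b)+\frac1{t-\Psi(b,y)} .$$
This function is $\pi'$-invariant by \eqref{kappa}, \eqref{W} and \eqref{orbits}. It is continuous and strictly psh.

Take a compact set $Q\subset\tilde B\times\Delta$ whose image in $B'$ contains $\bar\Omega$. Every point of $E_t$ has a representative $(b,y)$ with $(b,q(gy))\in Q$ for some $g\in G$. For that representative,
$$\Phi\ge\kappa(y)-C+\frac1{t-\Psi}.$$
As $\kappa$ exhausts $D$, each sublevel set of $\Phi$ is relatively compact in $E$ and stays away from $\{\Psi=t\}$. So $\Phi$ exhausts $E_t$, and $E_t$ is Stein. Since $t$ is arbitrary, $E$ is Stein.

\smallskip
{\em Second case: we are not in the Fuchsian case.}
Here (a) holds in any event. Indeed, under (b) the group $\Lambda$ is discrete, so it has no hyperbolic element. Then $\rho(A_g)^l\le Ce^{2d(0,\lambda_g^l(0))}$ grows at most polynomially in $l$, so $\rho(A_g)=1$ for all $g$.

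Moreover $\pi_1(\Sigma)$ is cyclic. Otherwise it would be a nonelementary Fuchsian group. Such a group contains hyperbolic elements, and its normalizer, which contains $\Lambda$, is discrete.

By Lemma \ref{H1}, $H^1(D,\Z)$ is thus an extension of a submodule of $\X$ by a lattice of rank at most one. By Lemma \ref{matrices}(i), $\bar A$ is bounded, so it preserves a norm. Lemma \ref{gauge} then gives a concave gauge on $H^1(D,\Z)\otimes\R$ for every $\Omega\Subset B$. Let $\psi$ be a smooth strictly psh exhaustion of $B$. Apply Proposition \ref{weight} to the trivial covering of $D$, with $B'=B$ and $\Omega=\{\psi<t\}$. Then $\kappa+W+1/(t-\psi)$ is a continuous strictly psh exhaustion of $E|_\Omega$. Since $t$ is arbitrary, $E$ is Stein.

\smallskip
This proves Theorem \ref{groups}. Theorem \ref{main} is the case $\Gamma=\Aut(D)$.

\section{Proof of Theorem \ref{examples}}

\noindent
In (i) and (ii), the domain lies in $\HH\times(\C^*)^r$. Its slice over $\tau\in\HH$ is a Reinhardt domain whose logarithmic image is $v(\tau)+\mathcal C$, where $\mathcal C$ is a fixed open convex cone containing no line. An automorphism normalizing $T=(S^1)^r$ has the form $(\tau,z)\mapsto(\lambda\tau,a(\tau)z^A)$, with $a$ holomorphic and $A\in GL_r(\Z)$. Comparing slices gives
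\begin{equation}\label{vertex}
A\,\mathcal C=\mathcal C,\qquad v(\lambda\tau)-Av(\tau)=\log|a(\tau)|\ \text{ is harmonic.}
\end{equation}
In both examples we shall find that $|a|=1$ and that $A$ determines $\lambda$. Then the normalizer of $T$, taken modulo $T$, acts faithfully on $H^1(D,\Z)$. So $T$ is its own normalizer in the connected group $K\supset T$. This forces $K=T$, and hence $\Sigma=\HH$ and $\X=\Z^r$.

\subsection{A threshold in $\C^3$}\label{threshold}
Let $g(z)=(z_1^2z_2,z_1z_2)$ and $\varrho=(3+\sqrt5)/2$. Choose nonzero linear forms $x_1,x_2$ in $\log|z|$ with $x_1\circ g=\varrho x_1$ and $x_2\circ g=\varrho\inv x_2$. The domain $D_{CL}=\{x_1>0,\ x_2>0\}$ is bounded after a monomial change of coordinates. Let $\psi$ be the convex piecewise affine function on $\R$ with nodes $\psi(j)=\varrho^j$, $j\in\Z$. Put $\varphi(\tau)=\psi(\log|\tau|/\log\mu)$ and
$$D_\mu=\{(\tau,z)\in\HH\times D_{CL}:\ x_1(z)>\varphi(\tau)\}.$$
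This domain is Stein because $\varphi$ is subharmonic, and it is bounded after a Cayley transform. It has the automorphism $(\tau,z)\mapsto(\mu\tau,g(z))$.

In the coordinates $x_1,x_2$ we have $v=(\varphi,0)$. As $\varphi$ is not harmonic, a matrix $A$ in \eqref{vertex} cannot exchange the two axes. So $A=\mathrm{diag}(t,t\inv)$ with $t>0$, and $\varphi\circ\lambda-t\varphi$ is harmonic. The Riesz measure of $\varphi$ is carried by the geodesics $|\tau|=\mu^j$, with masses proportional to $\varrho^j$. Hence $t=\varrho^k$ for some $k\in\Z$, and $\lambda$ shifts these geodesics by $k$. So $\lambda\tau=\mu^k\tau$ and $|a|=1$.

Condition (a) fails, and $\cP(s)$ is comparable to $\sum_{k\in\Z}\varrho^{|k|}\mu^{-s|k|}$. By Theorem \ref{main}, $D_\mu\in\cS$ exactly when $\mu\ge\varrho$. Note that the annulus $\HH/\mu^\Z$ has modulus $m=2\pi^2/\log\mu$, so this threshold is the inequality $m\log\varrho\le2\pi^2$ of \cite{Zaf}.

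\subsection{A counterexample in $\C^4$ not detected over annuli}
For $z\in(\C^*)^3$, let $x(z)$ be the real binary quadratic form with values $-\log|z_1|$, $-\log|z_2|$, $-\log|z_3|$ at $(1,0)$, $(0,1)$, $(1,1)$. For $\tau\in\HH$, let $F_\tau(\xi,\eta)=|\xi\tau+\eta|^2/\im\tau$. Put
$$D=\{(\tau,z):\ x(z)-F_\tau\text{ is positive definite}\}.$$
On $D$ we have $|z_j|<1$. The hyperbolic Laplacian of $\tau\mapsto F_\tau$ is $2F_\tau$. So each $F_\tau(\xi,\eta)$ is subharmonic, and $D$ is Stein.

We have $F_{\lambda\tau}=\mathrm{Sym}^2(\lambda)F_\tau$ for $\lambda\in PSL_2(\R)$, and the $F_\tau$ span $\R^3$. Applying the Laplacian to \eqref{vertex} gives $|a|=1$ and $A=\mathrm{Sym}^2(\lambda)$. All $\lambda\in PSL_2(\Z)$ occur. Thus $\rho(\lambda)=e^{\ell(\lambda)}$, where $\ell$ is the translation length. For $\lambda_j(\tau)=j-1/\tau$, both $\rho(\lambda_j)$ and $e^{d(i,\lambda_j(i))}$ are comparable to $j^2$. So (a) fails and $\cP(3/2)=\infty$. Hence $D\notin\cS$.

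A cyclic monodromy group lies in $\Gamma=G\langle g\rangle$ for some $g\in N$. For this $\Gamma$, the matrices are the powers of $A_g$, and $\Lambda=\langle\lambda_g\rangle$. If $\ell(\lambda_g)=0$, then (a) holds. Otherwise $\cP(s)$ is comparable to $\sum_ke^{(1-s)|k|\ell(\lambda_g)}$, and (b) holds. The bundle is Stein by Theorem \ref{groups}.

\subsection{Failure for $\dim\Sigma=2$}
We keep the notations of \ref{threshold}. Take a monomial $m$ with $|m|=e^{-a_1x_1-a_2x_2}$ and $a_1,a_2>0$. The series $f=\sum_{j\in\Z}m\circ g^j$ defines a nonconstant $g$-invariant holomorphic function on $D_{CL}$, which tends to $0$ uniformly as $x_1x_2\to\infty$. Let $c\ne0$ be a value of $f$, and put $D=D_{CL}\setminus f\inv(c)$. This Stein domain contains the $g$-invariant Stein Reinhardt domain $D'=\{x_1>0,\ x_1x_2>R\}$ for large $R$.

The bundle over $\C^*$ with fiber $D'$ and monodromy $g$ is not Stein \cite{OZ,Zaf}. It is a locally Stein open subset of the corresponding bundle with fiber $D$. By the Docquier--Grauert theorem, $D\notin\cS$. The units $z_1$, $z_2$, $f-c$ show that $b_1(D)\ge3$, so $D$ is not biholomorphic to a Stein Reinhardt domain. By Corollary \ref{circle}, $K$ is trivial. Hence $\Sigma=D$ and $\X=0$.

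\section{Postponed proofs}\label{postponed}

{\bf Lemma \ref{H1}:}
\begin{proof}
On a Stein manifold, $H^1(\cdot,\Z)=\cO^*/\exp\cO$. Given a unit $f$ on $D$ or $Y$, average $df/f$ over $K$. As $K$ is connected, the result is $df'/f'$ for a unit $f'$ in the same class. Each $f'\circ k/f'$ is constant, so $f'$ has a weight $\chi$. This weight depends only on the class: if $e^h$ has a weight, then $k\mapsto h\circ k-h$ is a continuous morphism $K\to\C$, hence zero. We obtain equivariant morphisms to the character group. The weight is trivial exactly when $f'$ comes from $\Sigma$, respectively from $\tilde\Sigma$. This identifies the kernels.

It remains to see that $\chi\in\X$, which is clear for a unit on $D$. A unit on $Y$ gives functions of weights $\chi^{\pm1}$ on $p\inv(O)$, where $O\subset\Sigma$ is a small disk. We can take for $O$ a component of $\{|\varphi|<1\}$ with $\varphi\in\cO(\Sigma)$. Then $p\inv(O)$ is Runge in $D$. Approximating, and projecting onto the weight spaces, gives nonzero functions of weights $\chi^{\pm1}$ on $D$.
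\end{proof}

{\bf Lemma \ref{matrices}:}
\begin{proof}
Choose $F$ so that the $\bar A_f$ span the algebra generated by all the $\bar A_g$. This algebra is semisimple, so its trace form is nondegenerate. Hence $\|\bar A_g\|\le C\max_f|\mathrm{tr}\,\bar A_{gf}|$, which gives (i). If $X$ and $X'$ are nonzero, irreducibility gives some $f\in F$ with $X\tau(f)X'\ne0$. Then (ii) follows by homogeneity and compactness.
\end{proof}

{\bf Lemma \ref{gauge}:}
\begin{proof}
(i) Let $\phi_1$ and $\phi_2$ be the given gauges, and let $P:V\to V_1$ be a linear projection. With a function $\chi$ on $\tilde B$ as in the proof of Proposition \ref{weight}, put
$$\phi_1'(b,c)=\sum_\gamma\chi(\gamma b)\,\phi_1\big(\gamma b,P(c\gamma\inv)\big).$$
This function is nonnegative, equivariant and homogeneous. It has the required regularity and equals $\phi_1$ on $V_1$. The bundle of rays of $V$ over $\bar\Omega$ is compact, and $\Lev\phi_1'<0$ on a neighborhood of the rays of $V_1$. We have $\Lev\phi_2\le0$ everywhere, with strict inequality outside $V_1$. So $\phi_1'+M\phi_2$ is a concave gauge for large $M$.

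(ii) Let $\psi_0\ge0$ be smooth and strictly psh on $B$. For large $k$, the function $\psi=e^{k\psi_0}$ satisfies $\Lev\psi\ge2C|\partial\psi|+1$ on $\bar\Omega$. We may modify $\psi$ away from $\bar\Omega$ so that $0\le\psi<M$ on $B$, for some constant $M$. Take $\phi$ with $\eta<1/M$. Then above $\bar\Omega$, for $c\neq0$,
\[\Lev\big((M-\psi)\phi\big)\le\big(M\eta+2C|\partial\psi|-\Lev\psi\big)\phi\le(M\eta-1)\phi<0.\qedhere\]
\end{proof}

{\bf Corollary \ref{point}:}
\begin{proof}
Here $\Sigma$ is a point. The product of two nonzero functions of weights $\chi^{\pm1}$ is a nonzero constant, so both are units. Thus $H^1(D,\Z)\cong\X$ by Lemma \ref{H1}, and Theorem \ref{main} applies.

If $D$ is Reinhardt, $\Aut(D)$ is generated by $G$ and the monomial automorphisms \cite{Shim}. Moreover $H^1(D,\Z)$ is the lattice of monomials in those coordinates that do not vanish on $D$. A monomial automorphism permutes the coordinate divisors of $D$, so it acts by a permutation matrix on the quotient of $\Z^n$ by this lattice. Hence its exponent matrix and its action on $H^1(D,\Z)$ have the same eigenvalues off $S^1$.
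\end{proof}

{\bf Corollary \ref{circle}:}
\begin{proof}
The fibers of $p$ contain the orbits of the circle, so $\dim\Sigma\le1$. If $D\notin\cS$, then (a) fails. So $r\ge2$, and $K$ contains a two-dimensional torus. A Stein manifold of dimension $n$ with an effective action of $(S^1)^n$ is biholomorphic to a Reinhardt domain \cite{BBD}. In our case this domain is hyperbolic, so it can be chosen bounded \cite{Zwo}.
\end{proof}

\end{document}
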